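# A short proof of the cyclicity theorem for Dirichlet-type spaces on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be holomorphic near the closed unit ball of $\mathbb C^n$ and zero-free in the open ball. Torkinejad Ziarati proved that if the boundary zero set of $f$ is a compact complex tangential manifold of dimension $m$, then $f$ is cyclic in the Dirichlet-type space $D_{n-m/2}$. We deduce this from two elementary lemmas and the classical Łojasiewicz inequality, using explicit approximants. The same lemmas, with a stratification, remove every hypothesis on the zero set and show that the exponent is sharp.

## 1. Introduction

Let $\mathbb B$ be the open unit ball of $\mathbb C^n$, let $\mathbb S$ be its boundary, and let $\sigma$ be normalized surface measure on $\mathbb S$. A holomorphic function on $\mathbb B$ with homogeneous expansion $h=\sum h_k$ belongs to $D_\alpha$ if
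$$\|h\|_\alpha^2=\sum_{k\ge0}(n+k)^\alpha\int_{\mathbb S}|h_k|^2\,d\sigma<\infty .$$
This is the norm used in [13]. Write $[f]$ for the closure in $D_\alpha$ of the polynomial multiples of $f$. The function $f$ is *cyclic* if $[f]=D_\alpha$, or equivalently if $1\in[f]$. A submanifold $M\subset\mathbb S$ is *complex tangential* if $\langle v,\zeta\rangle=0$ for all $\zeta\in M$ and $v\in T_\zeta M$.

Throughout, $f$ is holomorphic near $\overline{\mathbb B}$ and has no zeros in $\mathbb B$, and
$$Z=\{\zeta\in\mathbb S:f(\zeta)=0\}.$$
If $Z$ is empty, then $1/f$ is holomorphic near $\overline{\mathbb B}$ and $f$ is cyclic in every $D_\alpha$. We therefore assume $Z\ne\emptyset$.

**Theorem A** (Torkinejad Ziarati [13, Theorem 1]). *If $Z$ is a compact smooth complex tangential manifold of real dimension $m$, then $f$ is cyclic in $D_\alpha$ for every $\alpha\le n-m/2$.*

### Previous work

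The proof in [13] has three stages.

1. The Chaumat–Chollet theorem [4] supplies a function $g\in A^\infty(\mathbb B)$ that vanishes exactly on $Z$ and satisfies sharp lower bounds.
2. Weighted integral estimates for high derivatives of $g(z)/g(rz)$ show that $g$ is cyclic.
3. Cyclicity is transferred from $g$ to $f$ by the Łojasiewicz inequality and a corona theorem, which rests on $\bar\partial$-estimates.

The third stage can be replaced by results of Aleman, Perfekt, Richter, Sundberg and Sunkes [1, Theorems 3.2 and 3.6]. This gives the shortest earlier proof that I know, and it still needs the first two stages.

More is known for polynomials. Kosiński and Vavitsas [7] settled the case $n=2$. Vavitsas and Zarvalis [15] proved non-cyclicity for $\alpha>n-\frac12\dim Z$. Vavitsas, Wu and Zarvalis [14] extended the peak function method to some singular zero sets. Recently Sampat [11] characterized all cyclic polynomials, on the ball and on products of balls. His proof is an induction on the degree. It uses polar derivatives, a Hardy kernel construction, a Łojasiewicz estimate and the measure of tubes around $Z$.

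### What is new

The main contribution is the proof of Theorem A in Sections 2–4. It uses no peak function, $\bar\partial$-equation, corona theorem, comparison theorem for invariant subspaces, or estimate of higher derivatives. Its only non-elementary input is the Łojasiewicz inequality, which the proofs in [13] and [11] also use.

The point is that an auxiliary function vanishing exactly on $Z$ is unnecessary. It is enough to have functions on the ball of radius $1+\delta$ that are $O(\delta^b)$ on $Z$ for some $b>0$, because a fixed power of them beats any Łojasiewicz exponent. One Cauchy integral provides such functions.

Section 5, which is not needed for Theorem A, obtains more from the same two lemmas.

**Theorem B.** *Let $m$ be the dimension of the real-analytic set $Z$, which may be singular. Then $f$ is cyclic in $D_\alpha$ if and only if $\alpha\le n-m/2$.*

For polynomials this is the ball case of Sampat's theorem, with a different proof. For general $f$ with singular zero set, the sufficiency appears to be new.

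Several ideas are borrowed. Integrating a kernel over a complex tangential manifold to get an approximate identity is due to Nagel and Rudin; see [9, 10]. The use of weak convergence and of the quotients $f(z)/f(rz)$ is familiar from [3, 6]. Proving non-cyclicity by a Cauchy transform is the method of [3, 12, 15].

## 2. Three standard facts

Let $B_\delta=\{z:|z|\le1+\delta\}$, and let $\mathcal O(K)$ denote the functions holomorphic near a compact set $K$. Constants $C$ may depend on fixed data, including fixed exponents, but never on $\delta$ or on the point considered.

**A norm estimate.** If $\alpha\ge0$, $0<\delta\le1$ and $h\in\mathcal O(B_\delta)$, then
$$\|h\|_\alpha^2\le C\delta^{-\alpha}\int_{\mathbb S}|h((1+\delta)\xi)|^2\,d\sigma(\xi),\tag{1}$$
with $C=C(n,\alpha)$. Indeed, the $h_k$ are orthogonal in $L^2(\sigma)$, and
$$\delta^\alpha(n+k)^\alpha\le(n+k\delta)^\alpha\le Ce^{k\delta}\le C(1+\delta)^{2k}.$$

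**A test for cyclicity.** If $u\in\mathcal O(\overline{\mathbb B})$, its Taylor polynomials converge uniformly on some $B_\delta$, so $uf\in[f]$ by (1). The subspace $[f]$ is weakly closed, and evaluations at points of $\mathbb B$ are continuous. Hence *$f$ is cyclic if some sequence in $f\cdot\mathcal O(\overline{\mathbb B})$ is bounded in $D_\alpha$ and tends to $1$ pointwise in $\mathbb B$.*

**The Łojasiewicz inequality** (see [2, §6]). If $\varphi$ is real analytic on an open subset of $\mathbb R^d$ and has zero set $V\neq\emptyset$, then on each compact subset $|\varphi|$ is at least a positive constant times a power of $\operatorname{dist}(\cdot,V)$.

Apply this on the unit sphere of $\mathbb C^n\times\mathbb R$ to
$$\varphi(w,x)=|f(w)|^2+(|w|^2+x^2-1)^2,$$
whose zero set is $Z\times\{0\}$. We obtain $c>0$ and $L\ge1$ such that
$$|f(w)|\ge c\operatorname{dist}(w,Z)^L\qquad(|w|\le1).\tag{2}$$

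## 3. Approximate vanishing is enough

Fix $0\le\alpha\le n$. A *cutoff family* for a compact set $K\subset\mathbb S$ is a family $Q_\delta\in\mathcal O(B_\delta)$, defined for all small $\delta>0$, such that:

- **(i)** $|Q_\delta|\le C$ on $B_\delta$, and $Q_\delta\to1$ pointwise in $\mathbb B$ as $\delta\to0$;
- **(ii)** $|Q_\delta|\le C\delta^b$ on $K$, for some fixed $b\in(0,1]$;
- **(iii)** $\sup_\delta\|Q_\delta^N\|_\alpha<\infty$ for each positive integer $N$.

By (i) and Cauchy's estimate, $|\nabla Q_\delta|\le C/\delta$ on the convex set $B_{\delta/2}$. So (ii) extends to nearby points:
$$|Q_\delta(z)|\le C\delta^b\qquad\text{if }z\in B_{\delta/2}\text{ and }\operatorname{dist}(z,K)\le4\delta^2.\tag{3}$$

**Lemma 1.** *If $Z$ has a cutoff family, then $f$ is cyclic in $D_\alpha$.*

*Proof.* Fix an integer $N\ge4L^2/b$. For small $\delta$, put
$$\varepsilon=\delta^{4L},\qquad g_\delta(z)=1-\frac{f(z)}{f((1-2\varepsilon)z)}.$$
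Let $z\in B_\varepsilon\subset B_{\delta/2}$, and set $w=(1-2\varepsilon)z$ and $d=\operatorname{dist}(w,Z)$. Then $|w|\le1-\varepsilon$, so $g_\delta\in\mathcal O(B_\varepsilon)$ and $d\ge\varepsilon$. Also $|z-w|\le3\varepsilon$. Since $f$ is Lipschitz near $\overline{\mathbb B}$, (2) gives
$$|g_\delta(z)|=\frac{|f(w)-f(z)|}{|f(w)|}\le C\varepsilon d^{-L}.$$
There are two cases.

- If $d\ge\delta^2$, then $|g_\delta(z)|\le C\varepsilon\delta^{-2L}=C\varepsilon^{1/2}$, while $|Q_\delta(z)|^N\le C$.
- If $d<\delta^2$, then $\operatorname{dist}(z,Z)\le4\delta^2$. By (3), $|Q_\delta(z)|^N\le C\delta^{bN}\le C\varepsilon^L$, while $|g_\delta(z)|\le C\varepsilon^{1-L}$.

Thus $|Q_\delta^Ng_\delta|\le C\varepsilon^{1/2}$ on all of $B_\varepsilon$. So $(Q_\delta^Ng_\delta)^n\to0$ uniformly on $\mathbb B$, and (1), with $\varepsilon$ in place of $\delta$, gives
$$\|(Q_\delta^Ng_\delta)^n\|_\alpha^2\le C\varepsilon^{n-\alpha}\le C.$$
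By (i) and (iii), the functions
$$Q_\delta^{Nn}\,(1-g_\delta^n)=Q_\delta^{Nn}-(Q_\delta^Ng_\delta)^n$$
are therefore bounded in $D_\alpha$ and tend to $1$ pointwise. They lie in $f\cdot\mathcal O(\overline{\mathbb B})$, because $1-g_\delta$ does and $1-g_\delta$ divides $1-g_\delta^n$. The test in Section 2 applies. ∎

## 4. A cutoff family from the Cauchy integral

Let $M\subset\mathbb S$ be a smooth complex tangential submanifold of dimension $m$, with surface measure $\mu$. Its tangent spaces lie in complex hyperplanes, so $m\le2n-2$. Put $\nu=n-m/2\ge1$. When $m=0$, the measures on $M$ and on $\mathbb R^0$ are counting measures.

We use two properties that every compact smooth submanifold has. The first is a volume bound.

**(V)** $\mu\{\eta:|\eta-z|<s\}\le Cs^m$ for all $z\in\mathbb C^n$ and $s>0$.

The second says that near a point $\zeta$, the manifold is a graph over $T=T_\zeta M$. Let $T^\perp$ be the real orthogonal complement of $T$, and let $0<\rho\le1$.

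**(G$_\rho$)** The part of $M$ in the cylinder $\{\zeta+t+v:t\in T,\ v\in T^\perp,\ |t|,|v|<\rho\}$ is parametrized by
$$\gamma(t)=\zeta+t+u(t)\qquad(t\in T,\ |t|<\rho),$$
where $u$ is a $C^1$ map into $T^\perp$ with $u(0)=0$ and $\|Du(t)\|\le|t|/\rho$.

This condition persists when $\rho$ decreases. By the implicit function theorem, a single $\rho$ works at all points of any given compact subset of $M$. The dependence on $\rho$ below matters only in Section 5.

For $0<\delta\le1$, define $P_\delta\in\mathcal O(B_\delta)$ by
$$P_\delta(z)=\frac{\delta^\nu}{a}\int_M\frac{d\mu(\eta)}{(1+2\delta-\langle z,\eta\rangle)^n},\qquad a=\int_{\mathbb R^m}\frac{dt}{(2+|t|^2/2)^n}.$$

**Lemma 2.** *Assume (V). Then:*

- **(a)** *$|P_\delta|\le C$ on $B_\delta$, and $P_\delta\to0$ pointwise in $\mathbb B$;*
- **(b)** *$\int_{\mathbb S}|P_\delta((1+\delta)\xi)|^2\,d\sigma(\xi)\le C\delta^\nu$;*
- **(c)** *if (G$_\rho$) holds at $\zeta\in M$, then $|1-P_\delta(\zeta)|\le C\rho^{-2n}\sqrt\delta$, with $C$ independent of $\rho$.*

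*Proof.* Split $M$ by the balls of radii $2^j\sqrt\delta$ about a point $z\in\mathbb C^n$. Then (V) gives
$$\int_M\frac{d\mu(\eta)}{(\delta+|z-\eta|^2)^n}\le C\sum_{j\ge0}\frac{(2^j\sqrt\delta)^m}{(4^j\delta)^n}\le C\delta^{-\nu}.\tag{4}$$

(a) For $z\in B_\delta$ and $\eta\in\mathbb S$,
$$\operatorname{Re}(1+2\delta-\langle z,\eta\rangle)=2\delta+\frac{1-|z|^2}2+\frac{|z-\eta|^2}2\ge\frac{\delta+|z-\eta|^2}2.\tag{5}$$
So (4) bounds $P_\delta$. For $z\in\mathbb B$ we also have $|P_\delta(z)|\le C\delta^\nu(1-|z|)^{-n}\to0$.

(b) Expand the square and use the reproducing property of the Szegő kernel $(1-\langle z,w\rangle)^{-n}$. The integral equals
$$\frac{\delta^{2\nu}}{a^2}\int_M\int_M\frac{d\mu(\eta)\,d\mu(\zeta)}{\big((1+2\delta)^2-(1+\delta)^2\langle\zeta,\eta\rangle\big)^n}.$$
The quantity raised to the power $n$ has real part at least $2\delta+|\zeta-\eta|^2/2$. Now use (4) and $\mu(M)<\infty$.

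(c) For $|t|<\rho$, consider the curve $c(s)=\gamma(st)$, $0\le s\le1$. It satisfies
$$c(s)-\zeta=st+O(|t|^2/\rho),\qquad c'(s)=t+O(|t|^2/\rho).$$
Since $M$ is complex tangential, $\langle c(s),c'(s)\rangle=0$. Therefore
$$1-\langle\zeta,\gamma(t)\rangle=\int_0^1\langle c(s)-\zeta,\,c'(s)\rangle\,ds=\frac{|t|^2}2+O(|t|^3/\rho).$$

Put $X=1+2\delta-\langle\zeta,\gamma(t)\rangle$ and $Y=2\delta+|t|^2/2$. We have shown that $|X-Y|\le CY|t|/\rho$. Also $\operatorname{Re}X=2\delta+|\gamma(t)-\zeta|^2/2\ge Y$. Hence
$$|X^{-n}-Y^{-n}|\le nY^{-n-1}|X-Y|\le CY^{-n}|t|/\rho.$$
On the graph, $d\mu=(1+O(|t|/\rho))\,dt$. So the graph contributes
$$\int_{\mathbb R^m}\frac{dt}{Y^n}+O\Big(\frac1\rho\int_{\mathbb R^m}\frac{|t|\,dt}{Y^n}\Big)=\delta^{-\nu}\big(a+O(\sqrt\delta/\rho)\big)$$
to the integral defining $P_\delta(\zeta)$. On the left, the added range $|t|\ge\rho$ is absorbed by the error term, which converges because $m+1<2n$. The equality follows by scaling $t$ by $\sqrt\delta$.

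Off the graph, $|\eta-\zeta|\ge\rho$, so by (5) the rest of $M$ contributes $O(\rho^{-2n})$. Multiplying by $\delta^\nu/a$ and using $\nu\ge1$ gives (c). ∎

**Proof of Theorem A.** The norms increase with $\alpha$, so it suffices to take $\alpha=n-m/2=\nu$. Apply Lemma 2 to $M=Z$, with one $\rho$ for all points, and put $Q_\delta=1-P_\delta$.

Parts (a) and (c) give (i) and (ii), with $b=1/2$. By (a), $|Q_\delta^N-1|\le C_N|P_\delta|$ on $B_\delta$. Hence (1) and (b) give
$$\|Q_\delta^N-1\|_\alpha^2\le C\delta^{-\alpha}\delta^{\nu}=C,$$
which proves (iii). By Lemma 1, $f$ is cyclic. ∎

## 5. Singular zero sets and sharpness

Call a set or function *definable* if it is globally subanalytic. This class is closed under first-order definitions, and it contains the compact real-analytic set $Z$. We use three classical facts. See [5] for (S1) and (S3), and [8] or [16, Chapter 5] for (S2).

- **(S1)** A compact definable set is a finite disjoint union of definable real-analytic submanifolds, called strata. For each stratum $M$, the set $\overline M\setminus M$ is a union of strata of smaller dimension.
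- **(S2)** A bounded definable submanifold satisfies (V), with its own dimension as exponent.
- **(S3)** If $\theta:(0,1]\to(0,1]$ is definable, then there is $p\ge1$ such that $\theta(s)>s^p$ for all small $s$.

List the strata $M_1,\dots,M_J$ of $Z$ in order of nondecreasing dimension. Then $\dim M_J=m$, and each set $Z_j=M_1\cup\dots\cup M_j$ is compact.

Every stratum is complex tangential, by the following well-known argument. Let $c$ be a real-analytic curve in the stratum, and extend it holomorphically to small complex $\lambda$. Then $f\circ c\equiv0$. Since $f$ has no zeros in $\mathbb B$,
$$1\le|c(\lambda)|^2=1+2\operatorname{Re}\big(\lambda\langle c'(0),c(0)\rangle\big)+O(|\lambda|^2).$$
This forces $\langle c'(0),c(0)\rangle=0$. By (S2), Lemma 2 therefore applies to every stratum.

**Proof of Theorem B.** Put $\alpha=n-m/2$. We show that $f$ is cyclic in $D_\alpha$, and not cyclic in $D_\beta$ for $\beta>\alpha$.

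*Cyclicity.* We construct a cutoff family for each $Z_j$ by induction. For $Z_0=\emptyset$, take the constant $1$. Suppose that $Q_\delta$ is a cutoff family for $Z_{j-1}$, with exponent $b$. Let $P_\delta$ be the function of Lemma 2 for $M_j$. Its exponent $\nu=n-\frac12\dim M_j$ is at least $\alpha$.

For $0<s\le1$, the set
$$K_s=\{\zeta\in Z_j:\operatorname{dist}(\zeta,Z_{j-1})\ge s\}$$
is a compact subset of $M_j$. (The distance to the empty set is infinite.) Let $\theta(s)$ be the supremum of those $\rho\in(0,1]$ for which $M_j$ satisfies (G$_\rho$) at every point of $K_s$. The function $\theta$ is positive by compactness. It is definable because (G$_\rho$) is a first-order condition on $(\zeta,\rho)$. By (S3), there is $p\ge1$ such that, for all small $s$, (G$_\rho$) holds on $K_s$ with $\rho=s^p$.

Set
$$\tau=\delta^{1/(16np)},\qquad \widetilde Q_\delta=Q_\tau\,(1-P_\delta).$$
Since $B_\delta\subset B_\tau$, Lemma 2(a) shows that this family satisfies (i).

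On $K_{\tau^2}$, Lemma 2(c) with $\rho=\tau^{2p}=\delta^{1/(8n)}$ gives $|1-P_\delta|\le C\delta^{1/4}$. Every other point of $Z_j$ is within $\tau^2$ of $Z_{j-1}$, so $|Q_\tau|\le C\tau^b$ there, by (3). Both factors are bounded, so (ii) holds on $Z_j$ with exponent $b/(16np)$.

Finally, $|\widetilde Q_\delta^N-Q_\tau^N|\le C_N|P_\delta|$ on $B_\delta$. By (1) and Lemma 2(b),
$$\|\widetilde Q_\delta^N-Q_\tau^N\|_\alpha^2\le C\delta^{\nu-\alpha}\le C.$$
With the induction hypothesis, this gives (iii). Thus $Z=Z_J$ has a cutoff family, and $f$ is cyclic in $D_\alpha$ by Lemma 1.

*Non-cyclicity.* Let $\mu$ be surface measure on $M_J$, and consider the homogeneous expansion
$$F(z)=\int_{M_J}\frac{d\mu(\eta)}{(1-\langle z,\eta\rangle)^n}=\sum_kF_k(z).$$
For this stratum $\nu=\alpha$, and
$$P_\delta((1+\delta)\xi)=\frac{\delta^\alpha F(r\xi)}{a(1+2\delta)^n},\qquad r=\frac{1+\delta}{1+2\delta}\ge e^{-\delta}.$$
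Lemma 2(b) with $\delta=2^{-l}$ therefore gives $\sum_{k\le2^l}\|F_k\|_0^2\le C2^{l\alpha}$ for all $l\ge0$. Summing over dyadic blocks shows that $\|F\|_{-\beta}<\infty$ for every $\beta>\alpha$.

For $h\in\mathcal O(\overline{\mathbb B})$, the reproducing property and the Cauchy–Schwarz inequality give
$$\Big|\int h\,d\mu\Big|=\Big|\sum_k\int_{\mathbb S}h_k\overline{F_k}\,d\sigma\Big|\le\|h\|_\beta\,\|F\|_{-\beta}.$$
Take $h=1-qf$, where $q$ is any polynomial. Since $f=0$ on $M_J$,
$$\|1-qf\|_\beta\ge\frac{\mu(M_J)}{\|F\|_{-\beta}}>0.$$
Hence $f$ is not cyclic in $D_\beta$. ∎
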